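\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{rem}{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newtheorem{exa}{Example}
\newenvironment{example}{\begin{exa}\rm}{\end{exa}}
\def\R{\mathbb{R}}
\def\I{\mathbb{I}}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\i{\mathrm i}
\def\cN{\mathcal N}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\Var{\mathrm{Var}}
\def\diam{\mathrm{diam}\,}
\def\limd{\stackrel{\rm d}{\longrightarrow}}
\def\limp{\stackrel{\rm p}{\longrightarrow}}
\def\limfdd{\stackrel{\rm fdd}{\longrightarrow}}
\newcommand{\noi}{\noindent}

\begin{document}

\title{Necessary and sufficient conditions in limit theorems\\ for the sample volume fraction of a Boolean set}
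\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all limit distributions of the sample volume fraction of a Boolean set in $\R^\nu$ whose grain volume has finite mean and infinite variance. Nothing else is assumed about the grain. Under every normalization, the covered volume has a limit distribution if and only if the sum of the volumes of the grains inside the window has one, and the two limits differ by a constant factor. We deduce a necessary and sufficient condition on the grain for convergence to $\alpha$-stable white noise, $1<\alpha\le2$. For a regularly varying grain volume it becomes a condition on the distance between two random points of a large grain. This solves a problem of Bierm\'e, Durieu and Surgailis and replaces their sufficient condition by an exact one. If the diameter of the grain has a finite $\nu$th moment, a nondegenerate limit exists precisely when the grain volume is attracted to a stable law; for $\alpha=1$ a nonlinear centering is needed. Excursion sets and observations on hyperplanes are also treated.
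\end{abstract}

{\small
\noi{\it Keywords:} Boolean set, random grain model, volume fraction, long-range dependence, reduction principle, domain of attraction, Poincar\'e inequality, excursion set.

\noi{\it 2020 Mathematics Subject Classification:} Primary, 60F05, 60D05, 60G60; secondary, 60E07, 60G55.
}

\section{Introduction}

Let $\{u_j\}$ be a Poisson process of unit intensity on $\R^\nu$, marked by independent copies $\Xi_j$ of a random closed set $\Xi$. The {\it Boolean set} and the {\it random grain model} with grain $\Xi$ are
\begin{equation}\label{model}
\mathcal X:=\bigcup_j(u_j+\Xi_j),\qquad X(t):=\sum_j\I(t\in u_j+\Xi_j),\quad t\in\R^\nu .
\end{equation}
Thus $\mathcal X$ is the first of the excursion sets $\{X\ge k\}$, $k\ge1$. Write $|\cdot|$ for Lebesgue measure, put $V:=|\Xi|$, and assume $\mu:=\E V<\infty$. The {\it volume fraction} $p=1-\e^{-\mu}$ is estimated by
$$
\widehat p_{\lambda,A}:=|\mathcal X\cap\lambda A|/|\lambda A|,
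$$
where $A$ is a bounded Borel set with $|A|>0$. We are interested in the distribution of this estimator as $\lambda\to\infty$.

The covariance $r(t)=\E|\Xi\cap(\Xi-t)|$ of $X$ has integral $\E V^2$. If this is finite, $\widehat p_{\lambda,A}$ is asymptotically normal with no further condition on $\Xi$, see \cite[Theorem 3.5]{Hall} and \cite[Theorem 2]{BDS}. In the {\it long-range dependent} case $\E V^2=\infty$, the known results concern particular classes of grains. Integrals of the linear field $X$ were studied in \cite{KLNS} for grains of fixed shape and regularly varying volume, and in \cite{PS} for anisotropically dilated grains. Stable limits for nonlinear functions were found in \cite{RSS} for random intervals on the line, and in \cite{Sur} for grains of fixed shape in $\R^\nu$.

The most general result known to us is due to Bierm\'e, Durieu and Surgailis \cite[Theorem~1]{BDS}. They assume that, for some $1<\alpha<2$ and $c_\Xi>0$,
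\begin{equation}\label{BDScond}
\P(V>x)\sim c_\Xi x^{-\alpha}\qquad\text{and}\qquad \E|\Xi\setminus B_\lambda|=o(\lambda^{\nu/\alpha-\nu}),
\end{equation}
where $B_\lambda$ is the centered ball of radius $\lambda$. They prove that $X$ and the indicators of its excursion sets then scale to $\alpha$-stable white noise. In particular, $\lambda^{\nu-\nu/\alpha}(\widehat p_{\lambda,A}-p)$ has a stable limit. They pose the problem of allowing a slowly varying factor in the tail of $V$.

In this paper both assumptions in \eqref{BDScond} are removed. Theorem \ref{thm1} is a reduction principle valid for {\it every} long-range dependent Boolean set and {\it every} normalization: the volume $|\mathcal X\cap\lambda A|$ has the same limit distributions as $\e^{-\mu}\int_{\lambda A}X(t)\d t$. It gives a necessary and sufficient condition for convergence to any prescribed law (Corollary \ref{cor1}). The limits along subsequences are exactly the infinitely divisible laws without negative jumps.

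Theorem \ref{thm2} identifies the grains for which the limit is stable white noise. Let $1<\alpha\le2$ and let $b_\lambda$ vary regularly with index $\nu/\alpha$. Convergence with normalization $b_\lambda$ takes place if and only if
\begin{equation}\label{introloc}
\frac{\lambda^\nu}{b_\lambda^2}\,\E\int_\Xi\big(|\Xi\cap(t+B_\lambda)|\wedge xb_\lambda\big)\d t\ \longrightarrow\ \frac{x^{2-\alpha}}{\alpha-1},\qquad x>0 .
\end{equation}
Moreover, convergence for a single window $A$ implies convergence for all of them. Condition \eqref{introloc} does not force the tail of $V$ to be regularly varying. When the tail does vary regularly with index $-\alpha\in(-2,-1)$, and $b_\lambda$ is the normalization for a sum of $\lambda^\nu$ copies of $V$, the condition becomes
\begin{equation}\label{introtwo}
\P\big(\|T-T'\|>\epsilon\lambda\ \big|\ V>b_\lambda\big)\to0\qquad\text{for every }\epsilon>0,
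\end{equation}
where, given $\Xi$, the points $T,T'$ are independent and uniform in $\Xi$ (Theorem \ref{thm3} and Corollary \ref{cor2}). This solves the problem of \cite{BDS}. Even for pure power tails and convex grains, \eqref{introtwo} is strictly weaker than the second condition in \eqref{BDScond}.

Under the familiar assumption $\E(\diam\Xi)^\nu<\infty$ the shape of the grain plays no role. By Theorem \ref{thm4}, the estimator then has a nondegenerate limit if and only if $V$ is attracted to a stable law. This includes the boundary cases $\alpha=1$ and $\alpha=2$. Our results also apply to sections of arbitrary grains by hyperplanes, and they settle the critical case left out of \cite[Theorem 3]{BDS}.

Reduction to a leading term is a classical idea in long-range dependence \cite{DM}. For random grain models, the leading term was identified through the Charlier expansion in \cite{Sur}, and the remainder is controlled in \cite{BDS,Sur} by its variance. For Poisson cylinders, domination of the variance by the first chaos is shown in \cite{BST}. A variance bound cannot work for all grains, because the centered remainder need not be negligible (Remark \ref{remone}). We use instead the Poincar\'e inequality for Poisson functionals, together with the standard device of truncating at a median. We also apply this inequality to the difference operator itself, as is done for normal approximation in \cite{LPS}.

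Section \ref{sec2} contains the general results and some examples. Section \ref{sec3} deals with randomly homothetic grains, and Section \ref{sec4} with hyperplanes.

\smallskip

{\it Notation.} $\|t\|$ is the Euclidean norm, $B_\rho:=\{\|t\|\le\rho\}$, and $\|f\|_p$ is the $L^p$ norm. We put $q(x):=x^2\wedge1$. The arrows $\limp$, $\limd$, $\limfdd$ mean convergence in probability, in distribution, and of finite-dimensional distributions. A sequence $Y_n$ is {\it shift-tight} if $Y_n-c_n$ is tight for some constants $c_n$. The value of $C$ may change from line to line.

\section{Scaling limits for excursion sets under long-range dependence}\label{sec2}

In view of Section \ref{sec4}, we allow the distribution of the grain to be a $\sigma$-finite measure $Q$ on a space of marks $m$, with $\{(t,m):t\in\Xi(m)\}$ measurable. Integrals with respect to $Q$ are written $Q[\,\cdot\,]$; in the model \eqref{model} they are expectations. Let $\cN$ be a Poisson process with intensity $\Lambda:=\d u\,Q(\d m)$. We denote a point $(u,m)$ by the corresponding set $K=u+\Xi(m)$, so that $X(t)=\cN(\{K:t\in K\})$. Throughout this section we assume
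\begin{equation}\label{LRD}
\mu:=Q[V]<\infty,\qquad Q[V^2]=\infty .
\end{equation}
Thus $\sigma^2(x):=Q[V^2;V\le x]$ is finite and tends to infinity. We have
$$
\Lambda(\{K:s,t\in K\})=r(t-s),\qquad r(t):=Q[\,|\Xi\cap(\Xi-t)|\,]\le r(0)=\mu,
$$
and $r(t)\to0$ as $\|t\|\to\infty$, by dominated convergence.

Let $\cG$ be the class of functions $G:\{0,1,\dots\}\to\R$ with bounded increments $\Delta G(x):=G(x+1)-G(x)$. For a Poisson variable $N_z$ with mean $z$, put
$$
g(z):=\E G(N_z),\qquad c_G:=g'(\mu)=\E\Delta G(N_\mu).
$$
The number $c_G$ is the first Charlier coefficient of \cite{Sur}. Excursion sets correspond to $G_k(x):=\I(x\ge k)$, for which $c_{G_k}=\e^{-\mu}\mu^{k-1}/(k-1)!>0$. For $f\in L^1(\R^\nu)$ let
$$
S^G(f):=\int f(t)G(X(t))\d t,\qquad S(f):=\int f(t)X(t)\d t .
$$

\subsection{Reduction to the linear field}

We call a sequence of integrable functions $f_n:\R^\nu\to[0,1]$ {\it admissible} if
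$$
\|f_n\|_2\to\infty\qquad\text{and}\qquad\|f_n(\cdot+t)-f_n\|_2=o(\|f_n\|_2)\quad\text{for every }t\in\R^\nu.
$$
Examples are $\phi(\cdot/\lambda_n)$, where $\lambda_n\to\infty$, $0\le\phi\le1$ and $0<\|\phi\|_1<\infty$, and the indicators of boxes all of whose sides tend to infinity. Put $\xi_n(K):=\int_Kf_n$, so that $S(f_n)=\int\xi_n\,\d\cN$. Given $b_n>0$, define
\begin{equation}\label{center}
\mu_n(t):=\Lambda(\{K:t\in K,\ \xi_n(K)\le b_n\}),\qquad a_n:=\int f_n\mu_n,\qquad a_n^G:=\int f_n\,g(\mu_n).
\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{LRD}. Let $f_n$ be admissible, let $b_n>0$ be arbitrary, and let $G\in\cG$.

\smallskip\noi(i) If $S(f_n)/b_n$ is shift-tight, then
\begin{equation}\label{red}
\frac{S^G(f_n)-a_n^G}{b_n}-c_G\,\frac{S(f_n)-a_n}{b_n}\ \limp\ 0 .
\end{equation}

\noi(ii) If $c_G\ne0$ and $S^G(f_n)/b_n$ is shift-tight, then $S(f_n)/b_n$ is shift-tight.

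\smallskip\noi(iii) Suppose that $(S(f_n)-\E S(f_n))/b_n$ is tight, or that $c_G\neq0$ and $(S^G(f_n)-\E S^G(f_n))/b_n$ is tight. Then \eqref{red} holds with $a_n^G,a_n$ replaced by $\E S^G(f_n),\E S(f_n)$.
\end{theorem}

\begin{remark}
Long-range dependence is necessary here. If $0<\E V^2<\infty$, then $S^{G_1}$ and $\e^{-\mu}S$ have Gaussian limits whose variances are in the ratio $\int(\e^{r}-1):\int r$, see \cite[Theorem 2]{BDS}.
\end{remark}

\begin{corollary}\label{cor1}
Assume \eqref{LRD}. Let $W_n$ be Borel sets with admissible indicators, $b_n>0$ and $k\ge1$. There are constants $c_n$ such that $b_n^{-1}|\{X\ge k\}\cap W_n|-c_n$ converges in distribution if and only if the measures
$$
\pi_n(\d x):=q(x)\,\Lambda\big(\{K:|K\cap W_n|/b_n\in\d x\}\big)
$$
converge weakly on $[0,\infty)$ to a finite measure $\pi$. Up to a shift, the limit is then $c_{G_k}Y$, where
\begin{equation}\label{ID}
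\log\E\e^{\i\theta Y}=-\frac{\theta^2}{2}\pi(\{0\})+\int_{(0,\infty)}\big(\e^{\i\theta x}-1-\i\theta(x\wedge1)\big)\frac{\pi(\d x)}{q(x)} .
\end{equation}
\end{corollary}

Indeed, $S(\I_{W_n})/b_n$ is infinitely divisible with L\'evy measure $\pi_n/q$. For this variable the assertion is the convergence theorem for infinitely divisible laws \cite[\S19]{GK}, and Theorem \ref{thm1} (i), (ii) transfer it to the excursion set.

\smallskip

The proof of Theorem \ref{thm1} needs three lemmas. For a functional $F=F(\cN)$ write $D_KF:=F(\cN+\delta_K)-F(\cN)$. We use the Poincar\'e inequality and the Mecke equation \cite[Theorems 18.7 and 4.1]{LP}: for square integrable $F$ and measurable $\Psi\ge0$,
\begin{align}
\Var F&\le\int\E(D_KF)^2\Lambda(\d K),\label{Poin}\\
\E\int\Psi(K,\cN)\cN(\d K)&=\int\E\Psi(K,\cN+\delta_K)\Lambda(\d K).\label{Mecke}
\end{align}

\begin{lemma}\label{lem1}
If $F$ is a real functional with median $z$, then $\E q(F-z)\le8\int\E q(D_KF)\Lambda(\d K)$.
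\end{lemma}

\noi{\bf Proof.} The variable $F':=(-1)\vee((F-z)\wedge1)$ has median $0$. Hence $(\E F')^2\le\Var F'$, and $\E q(F-z)=\E F'^2\le2\Var F'$. Since $|D_KF'|\le|D_KF|\wedge2$, it remains to apply \eqref{Poin} to $F'$.\hfill$\Box$

\begin{lemma}\label{lem2}
For $G\in\cG$ and $\delta>0$ there is $C_\delta<\infty$ such that, for all $n$ and $K$,
$$
\E\big(D_KS^G(f_n)-c_G\xi_n(K)\big)^2\le\delta^2\xi_n(K)^2+C_\delta\int_Kf_n^2 .
$$
\end{lemma}

\noi{\bf Proof.} The variable $D_KS^G(f_n)=\int_Kf_n(t)\Delta G(X(t))\d t$ has mean $c_G\xi_n(K)$. Adding a further grain $K'$ changes it by at most $2L\int_{K\cap K'}f_n$, where $L:=\sup|\Delta G|$. By \eqref{Poin}, its variance is at most
$$
4L^2\int_K\int_Kf_n(s)f_n(t)r(t-s)\d s\,\d t .
$$
Choose $\rho$ so that $4L^2r\le\delta^2$ outside $B_\rho$. The pairs with $\|t-s\|>\rho$ contribute at most $\delta^2\xi_n(K)^2$. Since $2f_n(s)f_n(t)\le f_n(s)^2+f_n(t)^2$, the other pairs contribute at most $4L^2\mu|B_\rho|\int_Kf_n^2$.\hfill$\Box$

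\medskip

Put $I_n(b):=\int q(\xi_n/b)\d\Lambda$. Since $q(x)\le x$ for $x\ge0$ and $\int\xi_n\d\Lambda=\mu\|f_n\|_1$, this is a finite continuous function of $b>0$, which decreases to $0$ as $b\to\infty$.

\begin{lemma}\label{lem3}
(a) The sequence $S(f_n)/b_n$ is shift-tight if and only if
\begin{equation}\label{tight}
\lim_{M\to\infty}\limsup_{n\to\infty}I_n(Mb_n)=0 .
\end{equation}
In that case $I_n(b_n)$ is bounded and $(S(f_n)-a_n)/b_n$ is tight.

\noi(b) If $S(f_n)/b_n-c_n\limp0$ for some constants $c_n$, then $I_n(b_n)\to0$.

\noi(c) If $I_n(b_n)$ is bounded, then $\|f_n\|_2/b_n\to0$. In particular, $b_n\to\infty$.
\end{lemma}

\noi{\bf Proof.} We have $|\E\e^{\i\theta S(f_n)/b}|=\exp\{-\int(1-\cos(\theta\xi_n/b))\d\Lambda\}$ and $\int_0^1(1-\cos\theta x)\d\theta\ge q(x)/7$. Therefore
$$
I_n(b)\le7\sup_{0\le\theta\le1}\big(-\log|\E\e^{\i\theta S(f_n)/b}|\big).
$$
This gives (b). It also gives the necessity of \eqref{tight}, since the characteristic functions of a tight sequence are equicontinuous.

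Now assume \eqref{tight}. Then $I_n(b_n)$ is bounded, because $I_n(b_n)\le M^2I_n(Mb_n)$ for $M\ge1$. The contribution to $S(f_n)$ of the grains with $\xi_n\le b_n$ has mean $a_n$ and variance at most $b_n^2I_n(b_n)$. The number of other grains has mean at most $I_n(b_n)$, and with probability at least $1-I_n(Mb_n)$ each of them contributes at most $Mb_n$. This proves (a).

If $V\le M$, then $\xi_n\le M$ and $q(\xi_n/b_n)\ge\xi_n^2/(b_n\vee M)^2$. Hence
$$
(b_n\vee M)^2I_n(b_n)\ge\int Q[\,|\Xi\cap(\Xi-t)|;V\le M]\Big(\int f_n(s)f_n(s+t)\d s\Big)\d t\ge(\sigma^2(M)-o(1))\|f_n\|_2^2,
$$
by admissibility and Fatou's lemma. As $\|f_n\|_2\to\infty$, this forces $b_n\to\infty$. As $\sigma^2(M)$ can be made arbitrarily large, (c) follows.\hfill$\Box$

\medskip

\noi{\bf Proof of Theorem \ref{thm1}.} Put $Z_n:=S^G(f_n)-c_GS(f_n)$ and let $z_n$ be a median of $Z_n$. The first two steps prove (i), and in them we assume \eqref{tight}.

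\smallskip

\noi{\it Step 1: concentration of $Z_n$.} By Lemma \ref{lem2},
$$
\E q(D_KZ_n/b_n)\le1\wedge\big(b_n^{-2}\E(D_KZ_n)^2\big)\le q(\delta\xi_n(K)/b_n)+C_\delta b_n^{-2}\int_Kf_n^2 .
$$
We integrate over $K$ and apply Lemma \ref{lem1} to get
$$
\E q\big((Z_n-z_n)/b_n\big)\le8I_n(b_n/\delta)+8C_\delta\mu\|f_n\|_2^2/b_n^2 .
$$
Let $n\to\infty$ and then $\delta\to0$. By Lemma \ref{lem3} (c) and \eqref{tight}, $(Z_n-z_n)/b_n\limp0$.

\smallskip

\noi{\it Step 2: the centering.} Let $\cB_n$ be any measurable sets of grains such that
\begin{equation}\label{Bn}
\Lambda(\cB_n)=O(1),\qquad\int_{\cB_n^c}\xi_n^2\,\d\Lambda=O(b_n^2).
\end{equation}
Let $Z_n^0$ be the value of $Z_n$ after the grains in $\cB_n$ are deleted from $\cN$. The event $\{\cN(\cB_n)=0\}$ is independent of $Z_n^0$, its probability is bounded away from zero, and on it $Z_n=Z_n^0$. By Step 1, $(Z_n^0-z_n)/b_n\limp0$. These variables have bounded variances, by \eqref{Poin}, \eqref{Bn} and the bound $|D_KZ_n^0|\le C\xi_n(K)\I(K\notin\cB_n)$. So their means tend to $0$, and
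\begin{equation}\label{Z0}
(Z_n-\E Z_n^0)/b_n\ \limp\ 0 .
\end{equation}
The sets $\cB_n=\{\xi_n>b_n\}$ satisfy \eqref{Bn} since $I_n(b_n)$ is bounded. For them $\E Z_n^0=a_n^G-c_Ga_n$, and \eqref{Z0} is \eqref{red}.

\smallskip

\noi{\it Step 3: proof of (ii).} Suppose that \eqref{tight} fails. By continuity of $I_n$, there are $\eta>0$ and, along a subsequence, numbers $\beta_n$ with
$$
\beta_n/b_n\to\infty,\qquad I_n(\beta_n)=\eta .
$$
Lemma \ref{lem3} (c) gives $\beta_n\to\infty$. Since $S^G(f_n)/b_n$ is shift-tight, there are constants $c_n$ with
\begin{equation}\label{degen}
(S^G(f_n)-c_n)/\beta_n\ \limp\ 0 .
\end{equation}
Let $\Omega_n$ be the set of configurations for which $|S^G(f_n)-c_n|>|c_G|\beta_n/4$. Then $\epsilon_n:=\P(\cN\in\Omega_n)\to0$. Let $\cB_n:=\{\xi_n>\beta_n\}$, so that $\Lambda(\cB_n)\le\eta$. For $K\in\cB_n$, Lemma \ref{lem2}, Chebyshev's inequality and $f_n^2\le f_n$ give
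$$
\P\big(|D_KS^G(f_n)|\le|c_G|\beta_n/2\big)\le4c_G^{-2}(\delta^2+C_\delta/\beta_n)\le1/2,
$$
if $\delta$ is small and $n$ is large. On the complementary event, $\cN$ or $\cN+\delta_K$ belongs to $\Omega_n$. Integrating over $\cB_n$ and using \eqref{Mecke} and the Cauchy--Schwarz inequality, we obtain
$$
\tfrac12\Lambda(\cB_n)\le\eta\epsilon_n+\E[\cN(\cB_n)\I(\cN\in\Omega_n)]\le\eta\epsilon_n+\sqrt{(\eta+\eta^2)\epsilon_n}\ \to\ 0 .
$$
Since $I_n(M\beta_n)\le\eta M^{-2}+\Lambda(\cB_n)$ for $M\ge1$, the sequence $S(f_n)/\beta_n$ is shift-tight. We may therefore apply (i) with $\beta_n$ in place of $b_n$. Together with \eqref{degen} and $c_G\ne0$, it shows that $S(f_n)/\beta_n-c_n'\limp0$ for some constants $c_n'$. By Lemma \ref{lem3} (b), this contradicts $I_n(\beta_n)=\eta$.

\smallskip

\noi{\it Step 4: proof of (iii).} Under either assumption $S(f_n)/b_n$ is shift-tight, by (ii). Hence \eqref{red} holds, and both fractions in it are tight by Lemma \ref{lem3} (a). Put $d_n:=\E S(f_n)-a_n=\int f_n(\mu-\mu_n)$. Since $\xi_n\le V$, we have $0\le\mu-\mu_n(t)\le Q[V;V>b_n]\to0$, uniformly in $t$. Therefore
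$$
\E S^G(f_n)-a_n^G=\int f_n\,(g(\mu)-g(\mu_n))=(c_G+o(1))d_n .
$$
Either assumption now implies $d_n=O(b_n)$. So the change of centering alters the left side of \eqref{red} by $o(d_n/b_n)=o(1)$.\hfill$\Box$

\subsection{Stable limits}

For $1<\alpha\le2$, let $L_\alpha$ be the centered, independently scattered $\alpha$-stable random measure with
$$
\log\E\e^{-L_\alpha(\phi)}=\kappa_\alpha\int\phi^\alpha\quad(\phi\ge0),\qquad\kappa_\alpha:=\frac{\Gamma(3-\alpha)}{\alpha(\alpha-1)} .
$$
For $\alpha<2$, the L\'evy measure of $L_\alpha(A)$ is $|A|(2-\alpha)x^{-1-\alpha}\d x$ on $(0,\infty)$. The measure $L_2$ is standard Gaussian white noise. Let $\Phi:=L^1\cap L^\infty$, and let $\Phi_c$ consist of the bounded Borel functions with bounded support. Given $b_\lambda>0$, put
$$
Y_\lambda^G(\phi):=b_\lambda^{-1}\int\phi(t/\lambda)\big(G(X(t))-g(\mu)\big)\d t,
$$
and write $Y_\lambda(\phi)$ when $G(x)=x$. We shall meet the scaling condition
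\begin{equation}\label{bRV}
b_{c\lambda}/b_\lambda\to c^{\nu/\alpha}\quad(\lambda\to\infty)\qquad\text{for all }c>0 .
\end{equation}
The grain $\Xi^*$ seen from one of its own points is governed by the measure $Q^*$ of total mass $\mu$ given by $Q^*[F(\Xi^*)]:=Q[\int_\Xi F(\Xi-t)\d t]$. Put $V_\rho:=|\Xi^*\cap B_\rho|$ and $V_\infty:=V$.

\begin{theorem}\label{thm2}
Assume \eqref{LRD}. Let $1<\alpha\le2$ and let $b_\lambda>0$ be arbitrary. The following statements, all for $\lambda\to\infty$, are equivalent.

\smallskip\noi(a) $\{Y_\lambda^G(\phi);\,G\in\cG,\phi\in\Phi_c\}\limfdd\{c_GL_\alpha(\phi);\,G\in\cG,\phi\in\Phi_c\}$.

\smallskip\noi(b) Condition \eqref{bRV} holds, and $Y_\lambda^{G_k}(\I_A)\limd c_{G_k}L_\alpha(A)$ for some $k\ge1$ and some bounded Borel set $A$ with $|A|>0$.

\smallskip\noi(c) Condition \eqref{bRV} holds, and
\begin{equation}\label{loc}
\lambda^\nu b_\lambda^{-2}\,Q^*[V_\lambda\wedge xb_\lambda]\to x^{2-\alpha}/(\alpha-1)\qquad\text{for all }x>0 .
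\end{equation}
\end{theorem}

In the model \eqref{model}, condition \eqref{loc} is \eqref{introloc}, and the convergence in (b) for $k=1$ reads
\begin{equation}\label{phat}
\frac{\lambda^\nu}{b_\lambda}(\widehat p_{\lambda,A}-p)\ \limd\ \e^{-\mu}\frac{L_\alpha(A)}{|A|} .
\end{equation}

Next suppose that
\begin{equation}\label{DA}
\sigma^2\text{ varies regularly at infinity with index }2-\alpha,\qquad b_\lambda\to\infty,\qquad\lambda^\nu\sigma^2(b_\lambda)\sim b_\lambda^2 .
\end{equation}
For a probability $Q$, the first condition says that $V$ is attracted to an $\alpha$-stable law. For $\alpha<2$ it means that $Q(V>x)$ varies regularly with index $-\alpha$. By \cite[VIII.9 and XVII.5]{Feller}, such $b_\lambda$ exist, they satisfy \eqref{bRV}, and for $x>0$
\begin{equation}\label{Kar}
\frac{\lambda^\nu\sigma^2(xb_\lambda)}{b_\lambda^2}\to x^{2-\alpha},\quad
\lambda^\nu Q(V>xb_\lambda)\to\frac{2-\alpha}{\alpha x^{\alpha}},\quad
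\frac{\lambda^\nu}{b_\lambda}Q[V;V>xb_\lambda]\to\frac{2-\alpha}{(\alpha-1)x^{\alpha-1}} .
\end{equation}
The first two relations hold for $\alpha=1$ as well.

\begin{theorem}\label{thm3}
Assume \eqref{LRD} and \eqref{DA} with $1<\alpha\le2$. Then the statements of Theorem \ref{thm2} hold if and only if
\begin{equation}\label{two}
Q\Big[\int_\Xi\int_\Xi\I(\|s-t\|>\epsilon\lambda)\d s\,\d t;\ V\le b_\lambda\Big]=o(\sigma^2(b_\lambda))\qquad\text{for every }\epsilon>0 .
\end{equation}
In that case (a) holds with $\Phi$ in place of $\Phi_c$.
\end{theorem}

\begin{corollary}\label{cor2}
Let the assumptions of Theorem \ref{thm3} hold.

\smallskip\noi(i) If $Q$ is a probability and $\alpha<2$, then \eqref{two}, and hence \eqref{phat}, is equivalent to \eqref{introtwo}.

\smallskip\noi(ii) Each of the following two conditions implies \eqref{two}:
\begin{equation}\label{suff}
Q[\,|\Xi\setminus B_\lambda|\,]=o(b_\lambda\lambda^{-\nu}),\qquad\qquad Q(\diam\Xi>\lambda)=o(\lambda^{-\nu}).
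\end{equation}
\end{corollary}

\begin{remark}
If $\P(V>x)\sim c_\Xi x^{-\alpha}$ with $\alpha<2$, we can take $b_\lambda=(\alpha c_\Xi\lambda^\nu/(2-\alpha))^{1/\alpha}$. The first condition in \eqref{suff} is then the one in \eqref{BDScond}, and we recover \cite[Theorem 1]{BDS}.
\end{remark}

\noi{\bf Proof of Theorem \ref{thm2}.} Write $b=b_\lambda$ and $w=\lambda^\nu/b_\lambda$. The function
$$
h(x):=\frac{\e^{-x}-1+x}{x}=\int_0^1(1-\e^{-sx})\d s,\qquad x\ge0,
$$
is increasing and concave, with $0\le h(x)\le x\wedge1$. In particular it is subadditive. For $0\le\phi\in\Phi$, let $J_\lambda(\phi):=\log\E\e^{-Y_\lambda(\phi)}$ and $\xi(K):=\int_K\phi(t/\lambda)\d t$. The exponential formula for Poisson integrals and Fubini's theorem give
\begin{equation}\label{J}
J_\lambda(\phi)=\int\frac\xi b\,h\Big(\frac\xi b\Big)\d\Lambda
=w\int\phi(u)\,Q^*\Big[h\Big(\frac1b\int_{\Xi^*}\phi(u+s/\lambda)\d s\Big)\Big]\d u .
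\end{equation}

\noi{\it Step 1: reformulation of \eqref{loc}.} For $0<c\le\infty$ put
$$
U_\lambda(x,c):=w\,Q^*[(V_{c\lambda}/b)\wedge x],\qquad H_\lambda(\theta,c):=w\,Q^*[h(\theta V_{c\lambda}/b)] .
$$
We claim that, for fixed $c$, the following relations are equivalent:
\begin{align}
U_\lambda(x,c)&\to x^{2-\alpha}/(\alpha-1)\qquad\text{for all }x>0,\label{U}\\
H_\lambda(\theta,c)&\to\kappa_\alpha\theta^{\alpha-1}\qquad\text{for all }\theta>0.\label{H}
\end{align}
Indeed, the function $\theta H_\lambda(\theta,c)$ vanishes at $0$ and has the nonnegative, nondecreasing derivative
$$
w\,Q^*[1-\e^{-\theta V_{c\lambda}/b}]=\theta\int_0^\infty\e^{-\theta x}U_\lambda(\d x,c).
$$
So \eqref{H} is equivalent to the convergence of the last integral to $\Gamma(3-\alpha)\theta^{\alpha-2}/(\alpha-1)$ for all $\theta>0$. Since $U_\lambda(x,c)\le(1\vee x)U_\lambda(1,c)$, this is equivalent to \eqref{U} by the continuity theorem for Laplace transforms of measures \cite[XIII.1, Theorem 2a]{Feller}.

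Condition \eqref{loc} is \eqref{U} for $c=1$. Under \eqref{bRV} it implies \eqref{U} for all $0<c<\infty$, by monotonicity in $x$ and the identity
$$
U_\lambda(x,c)=c^{-\nu}(b_{c\lambda}/b_\lambda)^2\,U_{c\lambda}(xb_\lambda/b_{c\lambda},1).
$$

\noi{\it Step 2: (c) implies (a).} Let $0\le\phi\in\Phi_c$ with $\|\phi\|_1>0$. Let $d$ be the diameter of its support, and put $\omega(c):=\sup_{\|s\|\le c}\|\phi(\cdot+s)-\phi\|_1$. Then $\omega(c)\to0$ as $c\to0$. If $0<c<d$ and $\phi(u)>0$, then
$$
\Big|\int_{\Xi^*}\phi(u+s/\lambda)\d s-\phi(u)V_{c\lambda}\Big|\le\zeta(u)+\|\phi\|_\infty(V_{d\lambda}-V_{c\lambda}),
$$
where $\zeta(u):=\int_{\Xi^*\cap B_{c\lambda}}|\phi(u+s/\lambda)-\phi(u)|\d s$ satisfies $\int\zeta\le\omega(c)V_{c\lambda}$. We insert this in \eqref{J} and use the subadditivity of $h$. To the term containing $\zeta$ we apply Jensen's inequality for the probability density $\phi/\|\phi\|_1$. The result is
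\begin{equation}\label{err}
\Big|J_\lambda(\phi)-\int\phi(u)H_\lambda(\phi(u),c)\d u\Big|\le\|\phi\|_1\Big\{H_\lambda\Big(\frac{\|\phi\|_\infty\omega(c)}{\|\phi\|_1},c\Big)+E_\lambda\Big\},
\end{equation}
where $E_\lambda:=w\,Q^*[h(\|\phi\|_\infty(V_{d\lambda}-V_{c\lambda})/b)]$. Treating the cases $V_{d\lambda}\le xb$ and $V_{d\lambda}>xb$ separately, we find
$$
E_\lambda\le\|\phi\|_\infty\big(U_\lambda(x,d)-U_\lambda(x,c)\big)+U_\lambda(x,d)/x\ \to\ x^{1-\alpha}/(\alpha-1).
$$
Since $x$ is arbitrary, $E_\lambda\to0$. In \eqref{err} let $\lambda\to\infty$ and then $c\to0$. By \eqref{H} and dominated convergence,
\begin{equation}\label{Jlim}
J_\lambda(\phi)\to\kappa_\alpha\int\phi^\alpha .
\end{equation}

Take nonnegative $\phi_1,\dots,\phi_l\in\Phi_c$. By \eqref{Jlim}, the Laplace transform of $(Y_\lambda(\phi_j))_{j\le l}$ converges on $[0,\infty)^l$ to that of $(L_\alpha(\phi_j))_{j\le l}$. The coordinates are centered and $\E\e^{-Y_\lambda(\phi_j)}$ is bounded, so the vectors are bounded in $L^1$ and tight. Boundedness of the transforms at $2\theta$ gives uniform integrability at $\theta$. Hence every subsequential limit has the required Laplace transform on $[0,\infty)^l$, which determines its law. Signed $\phi$ are split into positive and negative parts, and Theorem \ref{thm1} (iii) extends the convergence to all $G\in\cG$.

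\smallskip

\noi{\it Step 3: (a) implies (b).} Only \eqref{bRV} needs proof. We have $Y_\lambda(\I_{cA})=(b_{c\lambda}/b_\lambda)Y_{c\lambda}(\I_A)$, and $L_\alpha(cA)$ has the law of $c^{\nu/\alpha}L_\alpha(A)$. So \eqref{bRV} follows from the convergence of types theorem.

\smallskip

\noi{\it Step 4: (b) implies (c).} Theorem \ref{thm1} (iii) gives $Y_\lambda(\I_A)\limd L_\alpha(A)$. Let $\xi(K)=|K\cap\lambda A|$. By Lemma \ref{lem3} (a) and the bound $d_n=O(b_n)$ in the proof of Theorem \ref{thm1} (iii), both $\int q(\xi/b)\d\Lambda$ and $\int_{\{\xi>b\}}(\xi/b)\d\Lambda$ remain bounded as $\lambda\to\infty$. Since $xh(x)\le x^2\wedge x$, so does $J_\lambda(\theta\I_A)$, for each $\theta>0$. By uniform integrability, $J_\lambda(\theta\I_A)\to\kappa_\alpha\theta^\alpha|A|$. The identity in Step 3, condition \eqref{bRV} and monotonicity in $\theta$ now give
\begin{equation}\label{JcA}
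J_\lambda(\theta\I_{cA})\to\kappa_\alpha\theta^\alpha|cA|\qquad\text{for all }c,\theta>0 .
\end{equation}
We use this for small and for large $c$. If $\diam(cA)\le1$, then \eqref{J} shows that $J_\lambda(\theta\I_{cA})\le\theta|cA|H_\lambda(\theta,1)$. Hence $\liminf H_\lambda(\theta,1)\ge\kappa_\alpha\theta^{\alpha-1}$.

For the other direction, let $y(u)\in[0,1]$ be the proportion of the points $s\in\Xi^*\cap B_\lambda$ for which $u+s/\lambda\in cA$; grains with $V_\lambda=0$ can be ignored. Then $\int_{cA}y(u)\d u\ge\inf_{\|s\|\le1}|cA\cap(cA-s)|$. By concavity, $h(yx)\ge yh(x)$, and so \eqref{J} yields
$$
J_\lambda(\theta\I_{cA})\ge\theta H_\lambda(\theta,1)\inf_{\|s\|\le1}|cA\cap(cA-s)| .
$$
The infimum is asymptotic to $|cA|$ as $c\to\infty$. By \eqref{JcA}, $\limsup H_\lambda(\theta,1)\le\kappa_\alpha\theta^{\alpha-1}$. Thus \eqref{H} holds with $c=1$, and Step 1 gives \eqref{loc}.\hfill$\Box$

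\medskip

\noi{\bf Proof of Theorem \ref{thm3}.} We keep the notation of the last proof. By \eqref{Kar}, relation \eqref{U} holds for $c=\infty$. By Step 1, condition \eqref{loc} is therefore equivalent to
\begin{equation}\label{Udiff}
U_\lambda(x,\infty)-U_\lambda(x,c)\to0\qquad\text{for all }x,c\in(0,\infty).
\end{equation}
Put $\Theta_\lambda(x,c):=\lambda^\nu b^{-2}Q^*[V-V_{c\lambda};V\le xb]$. Condition \eqref{two} says that $\Theta_\lambda(1,c)\to0$ for all $c$. Replacing $\lambda$ by a large multiple of $\lambda$ and using \eqref{bRV}, we see that it is equivalent to $\Theta_\lambda(x,c)\to0$ for all $x$ and $c$. For every $M>0$,
$$
\Theta_\lambda(x,c)\le U_\lambda(x,\infty)-U_\lambda(x,c)\le\Theta_\lambda(M,c)+x\,w\,Q[V;V>Mb].
$$
By \eqref{Kar}, the last term tends to $0$ as $\lambda\to\infty$ and then $M\to\infty$. So \eqref{two} and \eqref{Udiff} are equivalent.

Finally, bounded support was used in Step 2 only to have \eqref{U} for $c=d$. We can now take $d=\infty$, so that step applies to all $\phi\in\Phi$.\hfill$\Box$

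\medskip

\noi{\bf Proof of Corollary \ref{cor2}.} (i) Here $\Theta_\lambda(x,\epsilon)=\lambda^\nu b^{-2}\E[V^2;V\le xb,\|T-T'\|>\epsilon\lambda]$. Put $P_\lambda(x,\epsilon):=\lambda^\nu\P(V>xb,\|T-T'\|>\epsilon\lambda)$. By \eqref{Kar} and a rescaling of $\lambda$, condition \eqref{introtwo} is equivalent to $P_\lambda(x,\epsilon)\to0$ for all $x,\epsilon>0$. We have
$$
\Theta_\lambda(1,\epsilon)\le P_\lambda(x,\epsilon)+\lambda^\nu b^{-2}\sigma^2(xb),\qquad
P_\lambda(1,\epsilon)\le\Theta_\lambda(M,\epsilon)+\lambda^\nu\P(V>Mb).
$$
It remains to use \eqref{Kar} and to let $x\to0$ and $M\to\infty$.

(ii) The left side of \eqref{two} is at most $2b\,Q[\,|\Xi\setminus B_{\epsilon\lambda/2}|\,]$, and also at most $b^2Q(\diam\Xi>\epsilon\lambda)$, while $\sigma^2(b)\sim b^2\lambda^{-\nu}$.\hfill$\Box$

\subsection{Grains whose diameter has a finite $\nu$th moment}

We return to the model \eqref{model}. Put $\mu(x):=\E[V;V\le x]$, and define $L_1(A)$ by
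$$
\log\E\e^{\i\theta L_1(A)}=|A|\int_0^\infty\big(\e^{\i\theta x}-1-\i\theta x\I(x\le1)\big)x^{-2}\d x .
$$

\begin{theorem}\label{thm4}
Let $\E(\diam\Xi)^\nu<\infty$ and $\E V^2=\infty$, and let $A$ be a bounded Borel set with $|A|>0$. Then $\widehat p_{\lambda,A}$ has a nondegenerate limit distribution as $\lambda\to\infty$, under some centering and normalization, if and only if $\sigma^2$ varies regularly with index $2-\alpha$ for some $\alpha\in[1,2]$. In that case, with $b_\lambda$ as in \eqref{DA},
$$
\frac{\lambda^\nu}{b_\lambda}(\widehat p_{\lambda,A}-p_\lambda)\ \limd\ \e^{-\mu}\frac{L_\alpha(A)}{|A|},\qquad
p_\lambda:=\begin{cases}p,&1<\alpha\le2,\\ 1-\e^{-\mu(b_\lambda)},&\alpha=1.\end{cases}
$$
\end{theorem}

\noi{\bf Proof.} {\it Step 1: comparison with a sum of independent variables.} Let $b=b_\lambda>0$ be arbitrary. Put $S_\lambda:=S(\I_{\lambda A})$, and let $\widetilde S_\lambda$ be the sum of a Poisson number, with mean $\lambda^\nu|A|$, of independent copies of $V$. After subtracting $\lambda^\nu|A|\mu(b)$ and dividing by $b$, these two variables have the log-characteristic functions
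$$
j_\lambda(\theta)=\lambda^\nu\E\int F_\theta(V/b,y(u))\d u,\qquad\tilde j_\lambda(\theta)=\lambda^\nu\E\int F_\theta(V/b,\I_A(u))\d u .
$$
Here $F_\theta(v,y):=\e^{\i\theta vy}-1-\i\theta vy\I(v\le1)$ and $y(u):=|(\lambda u+\Xi)\cap\lambda A|/V\in[0,1]$; grains with $V=0$ are ignored.

Let $\varrho:=\diam\Xi$, and choose $\epsilon_\lambda\to0$ so slowly that $\epsilon_\lambda^{-\nu}\E[\varrho^\nu;\varrho>\epsilon_\lambda\lambda]\to0$. The function $y$ vanishes outside a set of measure $C(1+\varrho/\lambda)^\nu$. Since $F_\theta$ is bounded and $F_\theta(v,0)=0$, the event $\{\varrho>\epsilon_\lambda\lambda\}$ contributes $o(1)$ to $j_\lambda$ and to $\tilde j_\lambda$. The same is true with $q(vy/M)$ in place of $F_\theta(v,y)$.

On the complementary event we translate $\Xi$ so that it contains the origin, which does not change the integrals. Then
$$
\|y-\I_A\|_1\le\omega_\lambda:=\sup_{\|s\|\le\epsilon_\lambda}\|\I_A(\cdot+s)-\I_A\|_1\to0 .
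$$
For large $\lambda$, therefore, $y\ge1/2$ on a set of measure at least $|A|/2$, and
$$
|A|\,q(v)/8\le\int q(vy(u))\d u\le Cq(v)\qquad\text{for all }v\ge0 .
$$
The criterion of Lemma \ref{lem3} (a) applies to $\widetilde S_\lambda$ with the same proof. It follows that, along any sequence $\lambda\to\infty$, $S_\lambda/b$ is shift-tight if and only if $\widetilde S_\lambda/b$ is.

Suppose that they are. Then $\lambda^\nu\E q(V/b)$ is bounded, and $\limsup_\lambda\lambda^\nu\P(V>Mb)\to0$ as $M\to\infty$. For fixed $\theta$ we have $|\partial_yF_\theta(v,y)|\le C_Mq(v)$ when $v\le M$. Hence
$$
|j_\lambda(\theta)-\tilde j_\lambda(\theta)|\le C_M\omega_\lambda\lambda^\nu\E q(V/b)+C\lambda^\nu\P(V>Mb)+o(1),
$$
and $j_\lambda(\theta)-\tilde j_\lambda(\theta)\to0$. Together with Theorem \ref{thm1}, this shows that, along any sequence, $|\mathcal X\cap\lambda A|/b$ and $\e^{-\mu}\widetilde S_\lambda/b$ have the same limit distributions after suitable centering.

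\smallskip

\noi{\it Step 2: identification of the limit.} If a limit exists, then $b/\lambda^{\nu/2}\to\infty$ by Lemma \ref{lem3} (c). The same holds under \eqref{DA}. Since $\E V<\infty$, replacing the Poisson number of terms of $\widetilde S_\lambda$ by $\lfloor\lambda^\nu|A|\rfloor$ causes an error which is $O(\lambda^{\nu/2})$ in $L^1$. So a nondegenerate limit exists if and only if $V$ belongs to a domain of attraction. By \cite[XVII.5]{Feller}, this means that $\sigma^2$ varies regularly with index $2-\alpha$, where $0<\alpha\le2$. Finiteness of $\E V$ excludes $\alpha<1$.

For $\alpha>1$, the limit is given by Theorem \ref{thm3} and the second condition in \eqref{suff}. Let $\alpha=1$. The first two relations in \eqref{Kar} show that $\tilde j_\lambda(\theta)\to\log\E\e^{\i\theta L_1(A)}$. Hence $(S_\lambda-\lambda^\nu|A|\mu(b))/b\limd L_1(A)$. We apply \eqref{Z0} with $G=G_1$ and $\cB=\{V>b,\ \xi>0\}$, where $\xi(K)=|K\cap\lambda A|$. Condition \eqref{Bn} holds because
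$$
\Lambda(\cB)\le C\E[(\lambda+\varrho)^\nu;V>b]=O(1),\qquad\int_{\{V\le b\}}\xi^2\d\Lambda\le\lambda^\nu|A|\sigma^2(b)=O(b^2).
$$
After $\cB$ is deleted, the field has mean $\mu(b)$ at almost every point of $\lambda A$. Thus \eqref{Z0} reads
\begin{equation}\label{one}
b^{-1}\big\{|\mathcal X\cap\lambda A|-\lambda^\nu|A|p_\lambda-\e^{-\mu}(S_\lambda-\lambda^\nu|A|\mu(b))\big\}\ \limp\ 0,
\end{equation}
which completes the proof.\hfill$\Box$

\begin{remark}\label{remone}
For $\alpha=1$ the centering cannot be linearized in general. Take balls with $\P(V>x)\sim x^{-1}(\log x)^{-\gamma}$, $1<\gamma<2$. Then $\lambda^\nu/b_\lambda\sim(\log b_\lambda)^\gamma$ and $\delta_\lambda:=\mu-\mu(b_\lambda)\sim(\log b_\lambda)^{1-\gamma}/(\gamma-1)$. By \eqref{one}, the centered remainder
$$
b_\lambda^{-1}\big\{|\mathcal X\cap\lambda A|-\lambda^\nu|A|p-\e^{-\mu}(S_\lambda-\E S_\lambda)\big\}
$$
differs by a term tending to $0$ in probability from $-\e^{-\mu}|A|(\lambda^\nu/b_\lambda)(\e^{\delta_\lambda}-1-\delta_\lambda)$, which tends to $-\infty$. This is the reason for the centering \eqref{center}. For $\alpha=1$ and grains not covered by Theorem \ref{thm4}, we have no criterion more explicit than Corollary \ref{cor1}.
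\end{remark}

\subsection{Discussion}

In the first two examples, $R\ge1$ satisfies $\P(R>x)=x^{-\alpha}$ for $x\ge1$, with $1<\alpha<2$.

\begin{example}
(Rectangles.) Let $\Xi=[0,R^{1-\gamma}]\times[0,R^\gamma]$ with $1/2\le\gamma<1$, as in \cite{BDS,PS}. Here $b_\lambda$ is of order $\lambda^{2/\alpha}$. Condition \eqref{introtwo} holds if and only if $b_\lambda^\gamma=o(\lambda)$, that is, $2\gamma<\alpha$. Theorem \ref{thm1} (iii) applies for every $\gamma$, and also to the windows $(0,\lambda x]\times(0,\lambda^\beta y]$, $\beta>0$. So each of the Gaussian, stable and intermediate Poisson limits found in \cite{PS} for the linear field holds for the Boolean set too, with the factor $\e^{-\mu}$.
\end{example}

\begin{example}
(The tail of $V$ need not be regular.) With probability $1/2$, let $\Xi$ be a ball of volume $R$. Otherwise let $\Xi=\bigcup_{j=1}^N(j\e^Ne_1+[0,1]^\nu)$, where $e_1$ is the first basis vector and $N\ge1$ is any integer random variable with finite mean. The left side of \eqref{loc} is additive in $Q$. By Corollary \ref{cor2} (ii), the part due to the balls has the required limit when $b_\lambda$ is a suitable multiple of $\lambda^{\nu/\alpha}$. For the other grains and large $\lambda$, we have $V_\lambda\le1$ if $\e^N>2\lambda$, and $V_\lambda\le N\le\log2\lambda$ otherwise. Their part is $O(\lambda^{\nu-2\nu/\alpha}\log\lambda)=o(1)$. Hence \eqref{phat} holds, although the tail of $V$ may be irregular and much heavier than $x^{-\alpha}$.
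\end{example}

\begin{example}
(Every law \eqref{ID} occurs.) We adapt the classical construction of domains of partial attraction \cite[XVII.9]{Feller}. Given $\pi$, choose nonzero finite measures $\Pi_n$, with compact supports in $(0,\infty)$, such that $q\Pi_n\to\pi$ weakly. Let $N_n\to\infty$ and $b_n:=N_n^{2/3}$. Let $\Xi$ be a ball whose volume has the law $\sum_nN_n^{-1}\Pi_n(\cdot/b_n)$, completed to a probability by an atom at $1$. If $N_n$ grows fast enough, then $\E V<\infty=\E V^2$, and the measure $N_nq(x)\P(V/b_n\in\d x)-q(x)\Pi_n(\d x)$ has mass at most
$$
N_n^{-1/3}\Big(1+\sum_{l<n}N_l^{1/3}\int x^2\Pi_l(\d x)\Big)+N_n\sum_{l>n}N_l^{-1}\Pi_l((0,\infty))\ \to\ 0 .
$$
Define $\lambda_n$ by $\lambda_n^\nu|A|=N_n$. By Step 1 of the proof of Theorem \ref{thm4}, the variables $|\mathcal X\cap\lambda_nA|/b_n$, suitably centered, converge to $\e^{-\mu}Y$ with $Y$ as in \eqref{ID}.
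\end{example}

\section{Randomly homothetic grains of unbounded shape}\label{sec3}

A randomly homothetic grain has the form
\begin{equation}\label{homo}
\Xi=R^{1/\nu}\,\Xi^0,
\end{equation}
where $R>0$ and the random closed set $\Xi^0$ are independent. This class was introduced in \cite{BDS}, with the requirement $\Xi^0\subset B_1$. For the stable limit, no restriction on the extent of $\Xi^0$ is needed.

\begin{proposition}\label{prop1}
Let $\P(R>x)$ vary regularly with index $-\alpha$, $1<\alpha<2$, and let $0<\E|\Xi^0|^{\alpha+\delta}<\infty$ for some $\delta>0$. Then the grain \eqref{homo} satisfies $\P(V>x)\sim\E|\Xi^0|^\alpha\,\P(R>x)$ and \eqref{introtwo}, with $b_\lambda$ as in \eqref{DA}. In particular, \eqref{phat} holds.
\end{proposition}

\noi{\bf Proof.} Breiman's lemma \cite{Br} states that $\P(RY>x)/\P(R>x)\to\E Y^\alpha$ whenever $Y\ge0$ is independent of $R$ and $\E Y^{\alpha+\delta}<\infty$. With $Y=|\Xi^0|$ it gives the tail of $V$. Write $\|T-T'\|=R^{1/\nu}\tau$, where $\tau$ is the distance between two independent uniform points of $\Xi^0$ (and $\tau:=0$ if $|\Xi^0|=0$). For $M>0$,
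$$
\P(V>b_\lambda,\|T-T'\|>\epsilon\lambda)\le\P\big(R>(\epsilon\lambda/M)^\nu\big)+\P\big(R|\Xi^0|\I(\tau>M)>b_\lambda\big).
$$
The first term is $o(\lambda^{-\nu})$ because $\E R<\infty$, whereas $\P(V>b_\lambda)$ is of order $\lambda^{-\nu}$. Applying Breiman's lemma to the second term, we see that the upper limit in \eqref{introtwo} is at most $\E[|\Xi^0|^\alpha;\tau>M]/\E|\Xi^0|^\alpha$. Now let $M\to\infty$.\hfill$\Box$

\begin{example}
Let $\nu=2$, $\P(R>x)=x^{-\alpha}$ for $x\ge1$, and $\Xi^0=[0,Y]\times[0,1/Y]$, where $\P(Y>y)=1/\log y$ for $y\ge\e$. Proposition \ref{prop1} applies. When $Y>4\lambda$, at least half of the rectangle $\Xi$ lies outside any disc of radius $\lambda$. Hence $\E|\Xi\setminus B_\lambda|\ge1/(2\log4\lambda)$ for $\lambda\ge1$, wherever the grain is placed relative to its germ. Thus the stable limit holds although the quantity in \eqref{BDScond} decays more slowly than any power of $\lambda$.
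\end{example}

\section{Observations on a hyperplane}\label{sec4}

Let $1\le\nu_0<\nu$ and identify $\R^{\nu_0}$ with $\R^{\nu_0}\times\{0\}$. Other subspaces reduce to this one by a rotation of the grain. Subsets of $\R^{\nu_0}$ are measured by $\nu_0$-dimensional Lebesgue measure. For a bounded Borel set $A\subset\R^{\nu_0}$ with $|A|>0$, let $\widehat p^{\,0}_{\lambda,A}$ be the fraction of $\lambda A$ covered by $\mathcal X$. For $s\in\R^{\nu-\nu_0}$, let $\Xi_s:=\{t\in\R^{\nu_0}:(t,s)\in\Xi\}$.

\begin{theorem}\label{thm5}
(i) Let $\Xi$ be any random closed set with $\E|\Xi|<\infty$ and $\E\int|\Xi_s|^2\d s=\infty$. Then Theorems \ref{thm1}--\ref{thm3} hold for the restriction of $X$ to $\R^{\nu_0}$, with the same $\mu$, with $\nu_0$ in place of $\nu$, and with the grain $\Xi_s$ under the measure $Q_0:=\d s\otimes\P$.

\smallskip\noi(ii) Let $\Xi$ be as in \eqref{homo}, with $\Xi^0\subset B_1$ and $\E|\Xi^0|>0$. Let $\P(R>x)$ vary regularly with index $-\alpha$, where $1<\alpha\le1+\nu_0/\nu$, and let $\E R^{1+\nu_0/\nu}=\infty$. Put $\alpha_0:=1+(\alpha-1)\nu/\nu_0$, and choose $b_\lambda\to\infty$ with
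$$
b_\lambda^2\sim\lambda^{\nu_0}\,\E\big[R^{1+\nu_0/\nu};R\le b_\lambda^{\nu/\nu_0}\big]\ \E\int|\Xi^0_s|^{\alpha_0}\d s .
$$
Then $(\lambda^{\nu_0}/b_\lambda)(\widehat p^{\,0}_{\lambda,A}-p)\limd\e^{-\mu}L_{\alpha_0}(A)/|A|$.
\end{theorem}

For pure power tails with $\alpha<1+\nu_0/\nu$, part (ii) is contained in \cite[Theorem 3]{BDS}, which also treats the short-range dependent case $\alpha>1+\nu_0/\nu$. The remaining value of $\alpha$ leads to a logarithmic correction.

\begin{corollary}\label{cor3}
In Theorem \ref{thm5} (ii), let $\P(R>x)\sim c_Rx^{-1-\nu_0/\nu}$ with $c_R>0$. Then
$$
\Big(\frac{\lambda^{\nu_0}}{\log\lambda}\Big)^{1/2}(\widehat p^{\,0}_{\lambda,A}-p)\ \limd\ N\Big(0,\ \frac{(\nu+\nu_0)\,c_R\,\e^{-2\mu}}{2|A|}\,\E\int|\Xi^0_s|^2\d s\Big).
$$
\end{corollary}

\noi{\bf Proof of Theorem \ref{thm5} and Corollary \ref{cor3}.} (i) The grain with germ $(u,-s)$ meets the subspace in $u+\Xi_s$. So the restriction of $X$ is a model of Section \ref{sec2} with mark measure $Q_0$. By Fubini's theorem $Q_0[\,|\Xi_s|\,]=\mu$, and \eqref{LRD} holds.

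(ii) Put $\ell(x):=\E[R^{1+\nu_0/\nu};R\le x^{\nu/\nu_0}]$. This function is unbounded, and by Karamata's theorem it varies regularly with index $2-\alpha_0$. The function $g^0(s):=|\Xi^0_s|$ is bounded by a constant and vanishes for $\|s\|>1$. Since $|\Xi_s|=R^{\nu_0/\nu}g^0(R^{-1/\nu}s)$, a change of variables gives
$$
Q_0[\,|\Xi_s|^2;|\Xi_s|\le x]=\E\int_{\{g^0>0\}}g^0(s)^2\,\ell(x/g^0(s))\d s\ \sim\ \ell(x)\,\E\int g^0(s)^{\alpha_0}\d s .
$$
The last step follows by dominated convergence and Potter's bounds \cite[Theorem 1.5.6]{BGT}. Thus the sections satisfy \eqref{LRD} and \eqref{DA} with index $\alpha_0$. Moreover,
$$
Q_0(\diam\Xi_s>\lambda)\le C\E[R^{1-\nu_0/\nu};2R^{1/\nu}>\lambda]\le C\lambda^{-\nu_0}\E[R;2R^{1/\nu}>\lambda]=o(\lambda^{-\nu_0}).
$$
So (ii) follows from Theorem \ref{thm3} and Corollary \ref{cor2} (ii).

In the case of Corollary \ref{cor3} we have $\alpha_0=2$ and $\ell(x)\sim c_R(\nu+\nu_0)\nu_0^{-1}\log x$. Hence $\log b_\lambda\sim(\nu_0/2)\log\lambda$ and
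$$
b_\lambda^2\sim\tfrac12(\nu+\nu_0)\,c_R\,\lambda^{\nu_0}\log\lambda\ \E\int g^0(s)^2\d s .
$$
Since $L_2(A)$ has variance $|A|$, the corollary follows.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{BST} C. Betken, M. Schulte and C. Th\"ale (2022). Variance asymptotics and central limit theory for geometric functionals of Poisson cylinder processes. {\it Electron. J. Probab.} 27. arXiv:2111.04608.
\bibitem{BDS} H. Bierm\'e, O. Durieu and D. Surgailis (2025). Limit distribution of the sample volume fraction of Boolean set. arXiv:2505.13340.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels (1987). {\it Regular Variation}. Cambridge University Press.
\bibitem{Br} L. Breiman (1965). On some limit theorems similar to the arc-sin law. {\it Theory Probab. Appl.} 10, 323--331.
\bibitem{DM} R. L. Dobrushin and P. Major (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. {\it Z. Wahrsch. Verw. Gebiete} 50, 27--52.
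\bibitem{Feller} W. Feller (1971). {\it An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley.
\bibitem{GK} B. V. Gnedenko and A. N. Kolmogorov (1954). {\it Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley.
\bibitem{Hall} P. Hall (1988). {\it Introduction to the Theory of Coverage Processes}. Wiley.
\bibitem{KLNS} I. Kaj, L. Leskel\"a, I. Norros and V. Schmidt (2007). Scaling limits for random fields with long-range dependence. {\it Ann. Probab.} 35, 528--550.
\bibitem{LPS} G. Last, G. Peccati and M. Schulte (2016). Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization. {\it Probab. Theory Related Fields} 165, 667--723.
\bibitem{LP} G. Last and M. Penrose (2017). {\it Lectures on the Poisson Process}. Cambridge University Press.
\bibitem{PS} V. Pilipauskait\.e and D. Surgailis (2016). Anisotropic scaling of the random grain model with application to network traffic. {\it J. Appl. Probab.} 53, 857--879.
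\bibitem{RSS} F. Roueff, G. Samorodnitsky and P. Soulier (2012). Function-indexed empirical processes based on an infinite source Poisson transmission stream. {\it Bernoulli} 18, 783--802.
\bibitem{Sur} D. Surgailis. Scaling limits of nonlinear functions of random grain model, with application to Burgers' equation. arXiv:2212.12203.
\end{thebibliography}

\end{document}
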